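\documentclass[12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,bm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\LLT}{LLT}
\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Tu}{Tutte}
\newcommand{\LLTc}{\LLT^{\mathrm{cospin}}}
\newcommand{\LLTm}{\LLT^{\mathrm{Mac}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nnu}{\bm{\nu}}
\newcommand{\uu}{\bm{u}}
\newcommand{\xx}{\bm{x}}
\newcommand{\one}{\bm{1}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}

\title{LLT cumulants, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

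\begin{document}

\begin{abstract}
Dołęga and Kowalski proved that Schur-positivity of the cospin LLT cumulants implies Schur-positivity of the two other normalizations of LLT cumulants, and hence of Macdonald cumulants. We give a short, self-contained proof of this theorem for arbitrary skew shapes. It rests on a two-term recurrence for cumulants indexed by set-partitions, and it identifies the coefficients relating the normalizations as products of Tutte polynomials. The same recurrence yields the graph-coloring formula for LLT cumulants and their monomial positivity.
\end{abstract}

\maketitle

\section{Introduction}

Macdonald~\cite{Mac88} conjectured in 1988 that his two-parameter symmetric functions are Schur-positive, and Haiman~\cite{Hai01} proved this by geometric methods. A second route passes through the polynomials of Lascoux, Leclerc and Thibon~\cite{LLT97}. Haglund, Haiman and Loehr~\cite{HHL05} wrote every Macdonald polynomial as a positive sum of LLT polynomials, and Grojnowski and Haiman~\cite{GH07} showed that the summands are Schur-positive.

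In 2017, Dołęga~\cite{Dol17} conjectured that Schur-positivity extends to \emph{Macdonald cumulants}, and he later proved their monomial positivity~\cite{Dol19}. In 2021, Dołęga and Kowalski~\cite{DK22} carried the second route over to this setting. They defined \emph{LLT cumulants} in three normalizations, expanded Macdonald cumulants in one of them, and described LLT cumulants through graph colorings. Their main theorem~\cite[Theorem 2.10]{DK22} states that Schur-positivity in the \emph{cospin} normalization implies Schur-positivity in the other two, and therefore implies Dołęga's conjecture.\footnote{We follow the numbering of the arXiv version of~\cite{DK22}.} Since then, Haglund and Tewari~\cite{HT26} have proved Dołęga's conjecture for one-row partitions, and Alexandersson and Dai~\cite{AD26} have refined the elementary expansion of vertical-strip LLT cumulants.

\medskip

This note gives a simpler proof of the theorem of Dołęga and Kowalski (Theorem~\ref{thm:main}). Their argument has two substantial steps, and we replace both.
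\begin{itemize}
\item The first step~\cite[Theorem 2.5]{DK22} controls the effect on a cumulant of powers of $q$ that count edges of a multigraph. It is proved by two nested inductions, with an auxiliary multigraph constructed for every edge. We index cumulants by set-partitions of one fixed set. A single edge then either multiplies a cumulant by $q$ or adds one other cumulant to it (Lemma~\ref{lem:edge}), and nothing has to be constructed.
\item The second step shows that the normalizing exponents do count edges of multigraphs. It uses a numerical criterion for edge counts and a description of cospin taken from~\cite{SSW03}. We read the edges off one explicit filling (Lemma~\ref{lem:pairs}). This also avoids a difficulty with skew shapes, explained in Remark~\ref{rem:cospin}.
\end{itemize}
The first lemma also gives the graph-coloring formula~\cite[Theorem 3.8]{DK22} and the monomial positivity of~\cite[Theorem 3.10]{DK22} in a few lines (Theorem~\ref{thm:graph}).

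Both lemmas have close predecessors. Lemma~\ref{lem:edge} is a form of deletion--contraction. For the constant family it is the recurrence behind Josuat-Vergès's cumulant formula for $\Tu_G(1,q)$~\cite{JV13} (see also~\cite{Dol19}), and the inner induction of~\cite{DK22} also removes edges one by one. Iterating it is the Fortuin--Kasteleyn expansion over edge subsets (see~\cite{Sok05}). The filling in Lemma~\ref{lem:pairs} is a transposed form of the one with which Tom~\cite[Theorem 3.5]{Tom21} found the top degree of an LLT polynomial, and the additivity of the minimum can be deduced from his result. The comparison of three boxes in that lemma comes from~\cite{HHL05} and is also used in~\cite{DK22}. None of these results is assumed below.

Section~\ref{sec:cumu} contains the definitions, the two lemmas and the main theorem. Section~\ref{sec:graph} treats graph colorings, and Section~\ref{sec:end} collects two further remarks.

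\section{Macdonald cumulants and the normalizations of LLT cumulants}
\label{sec:cumu}

Diagrams are drawn in the French way. We call a symmetric function \emph{Schur-positive} if its Schur coefficients lie in $\Z_{\geq0}[q,t]$.

\subsection{LLT polynomials and their normalizations}

Let $\nnu=(\nu_1,\dots,\nu_\ell)$ be a tuple of skew shapes. A box $v\in\nu_i$ in column $x$ and row $y$ has \emph{content} $c(v)=x-y$ and \emph{shifted content} $\tilde c(v)=\ell c(v)+i-1$. We write $v_\downarrow$ for the box of $\nu_i$ directly below $v$, if there is one. The pair $(v,w)$ is \emph{attacking} if $0<\tilde c(w)-\tilde c(v)<\ell$. For $v\in\nu_i$ and $w\in\nu_j$ this means that
\[ c(w)=c(v)\text{ and }i<j,\qquad\text{or}\qquad c(w)=c(v)+1\text{ and }j<i.\]
In particular, $v$ and $w$ lie in different shapes. Neither the attacking relation nor the relative order of shifted contents changes when we pass to a sub-tuple $\nnu_B:=(\nu_i)_{i\in B}$.

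Let $\SSYT(\nnu)$ be the set of fillings of $\nnu$ by positive integers that increase weakly to the right and strictly upwards in each shape. An \emph{inversion} of $T\in\SSYT(\nnu)$ is an attacking pair $(v,w)$ with $T(v)>T(w)$, and $\inv(T)$ is the number of inversions. Put
\begin{align*}
m(\nnu)&:=\min\{\inv(T)\colon T\in\SSYT(\nnu)\},\\
a(\nnu)&:=\#\{(v,w)\text{ attacking}\colon c(v)=c(w)\text{ and }v_\downarrow\text{ exists}\}.
\end{align*}
With $\xx^T:=\prod_v x_{T(v)}$, the three normalizations of the \emph{LLT polynomial} are
\begin{gather*}
\LLT(\nnu):=\sum_{T\in\SSYT(\nnu)}q^{\inv(T)}\xx^T,\\
\LLTc(\nnu):=q^{-m(\nnu)}\LLT(\nnu),\qquad
\LLTm(\nnu):=q^{-a(\nnu)}\LLT(\nnu).
\end{gather*}
The last one is defined in~\cite{DK22} for tuples of ribbons; we allow all skew shapes.

As in~\cite{DK22}, the \emph{Macdonald polynomial} is defined by the formula of~\cite{HHL05}:
\begin{equation}\label{eq:HHL}
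\tilde H_\la=\sum_{\nnu}t^{\maj(\nnu)}\LLTm(\nnu).
\end{equation}
Here $\nnu$ is obtained by choosing, for each column $j$ of $\la$, a ribbon $\nu_j$ with $\la'_j$ boxes whose lower right box has content $0$. Ribbons are taken up to diagonal translation. About $\maj$ we only need to know that $\maj(\nnu)=\sum_j\maj(\nu_j)$, where $\maj(\nu_j)$ is a nonnegative integer depending only on the ribbon $\nu_j$.

\begin{lemma}\label{lem:pairs}
For every tuple of skew shapes $\nnu$ we have $a(\nnu)\leq m(\nnu)$, and
\[ a(\nnu)=\sum_{i<j}a(\nu_i,\nu_j),\qquad m(\nnu)=\sum_{i<j}m(\nu_i,\nu_j).\]
\end{lemma}

\begin{proof}
Call a set $S$ of attacking pairs \emph{good} if, for every $(v,w)\in S$, the box $v_\downarrow$ exists and $(w,v_\downarrow)\notin S$. We claim that then $|S|\leq m(\nnu)$. Indeed, $(w,v_\downarrow)$ is attacking because $\tilde c(v_\downarrow)=\tilde c(v)+\ell$. In any $T\in\SSYT(\nnu)$ we have $T(v)>T(v_\downarrow)$, so at least one of $(v,w)$ and $(w,v_\downarrow)$ is an inversion. These $2|S|$ pairs are distinct, and the claim follows.

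The pairs counted by $a(\nnu)$ form a good set, since $c(v_\downarrow)\neq c(w)$ for each of them. Thus $a(\nnu)\leq m(\nnu)$. The formula for $a(\nnu)$ is immediate from its definition.

Now let $b(v)$ be the shifted content of the lowest box in the column of $v$, within its own shape, and let
\[ S:=\{(v,w)\text{ attacking}\colon b(v)>b(w)\}.\]
For $(v,w)\in S$ we have $\tilde c(v)<\tilde c(w)\leq b(w)<b(v)$, so $v_\downarrow$ exists. Moreover $b(v_\downarrow)=b(v)>b(w)$, so $(w,v_\downarrow)\notin S$. Hence $S$ is good.

In each shape, $b$ increases strictly from left to right, and different shapes give different residues of $b$ modulo $\ell$. Take all the columns of $\nnu$ in increasing order of $b$, and fill them with $1,2,3,\dots$, each from bottom to top. This filling is semistandard and its set of inversions is $S$. Therefore $m(\nnu)=|S|$. Whether $(v,w)$ belongs to $S$ depends only on the ordered pair of shapes containing $v$ and $w$, which gives the formula for $m(\nnu)$.
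\end{proof}

\subsection{Cumulants and edges}

Let $V$ be a finite nonempty set, and let $\uu=(u_B)$ be a family in a commutative $\mathbb{Q}(q)$-algebra, indexed by the nonempty subsets of $V$. For set-partitions of $V$ we write $\pi\geq\sigma$ if every block of $\pi$ is a union of blocks of $\sigma$, and $|\pi|$ denotes the number of blocks. Put $u_\pi:=\prod_{B\in\pi}u_B$ and $\mu(\pi):=(-1)^{|\pi|-1}(|\pi|-1)!$, and define
\begin{equation}\label{eq:def}
\ka_\sigma(\uu):=(q-1)^{1-|\sigma|}\sum_{\pi\geq\sigma}\mu(\pi)\,u_\pi.
\end{equation}
The set-partitions $\pi\geq\sigma$ are the ways of grouping the blocks of $\sigma$. So \eqref{eq:def} is the \emph{$q$-partial cumulant} of~\cite{DK22}, with the blocks of $\sigma$ as the ground set.

For a multigraph $G$ on $V$, with loops allowed, define the family $\uu^G$ by $u^G_B:=q^{e_B}u_B$, where $e_B$ counts the edges with both ends in $B$. We write $\uu^e$ when $G$ has a single edge $e$. For a set $E$ of edges, let $\sigma\vee E$ be the finest set-partition $\pi\geq\sigma$ such that each edge of $E$ lies inside a block of $\pi$.

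\begin{lemma}\label{lem:edge}
For every set-partition $\sigma$ and every edge $e$,
\[ \ka_\sigma(\uu^e)=
\begin{cases}
q\,\ka_\sigma(\uu)&\text{if $e$ lies inside a block of $\sigma$,}\\
\ka_\sigma(\uu)+\ka_{\sigma\vee e}(\uu)&\text{otherwise.}
\end{cases}\]
\end{lemma}

\begin{proof}
For $\pi\geq\sigma$, the difference $u^e_\pi-u_\pi$ is $(q-1)u_\pi$ if $\pi\geq\sigma\vee e$, and $0$ otherwise. Hence \eqref{eq:def} gives
\begin{equation}\label{eq:edge}
\ka_\sigma(\uu^e)=\ka_\sigma(\uu)+(q-1)^{1+|\sigma\vee e|-|\sigma|}\,\ka_{\sigma\vee e}(\uu).
\end{equation}
In the first case $\sigma\vee e=\sigma$, and in the second $|\sigma\vee e|=|\sigma|-1$.
\end{proof}

Iterating the lemma proves~\cite[Theorem 2.5]{DK22}, and determines the coefficients as well.

\begin{theorem}\label{thm:twist}
For every multigraph $G$ on $V$ and every set-partition $\sigma$,
\[ \ka_\sigma(\uu^G)=\sum_{\tau\geq\sigma}C^G_{\sigma,\tau}\,\ka_\tau(\uu),\quad\text{where}\quad
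C^G_{\sigma,\tau}:=\sum_{\substack{E\subseteq E(G)\\ \sigma\vee E=\tau}}(q-1)^{|E|+|\tau|-|\sigma|}\in\Z_{\geq0}[q].\]
\end{theorem}

\begin{proof}
Since $\uu^G=(\uu^{G\setminus e})^e$, we can remove the edges one at a time using \eqref{eq:edge}. Each resulting term is determined by the set $E$ of edges at which the second summand was chosen. It has index $\sigma\vee E$, and its exponents of $q-1$ add up to $|E|+|\sigma\vee E|-|\sigma|$. If we collect the terms of equal index after each step, as in Lemma~\ref{lem:edge}, then every step uses only the coefficients $1$ and $q$. Thus $C^G_{\sigma,\tau}\in\Z_{\geq0}[q]$.
\end{proof}

By the subset expansion of the Tutte polynomial, $C^G_{\sigma,\tau}=\prod_{B\in\tau}\Tu_{G_B}(1,q)$. Here $G_B$ is the restriction of $G$ to $B$ with each block of $\sigma$ collapsed to a vertex, and a disconnected $G_B$ contributes $0$. We will not need this form.

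\begin{remark}\label{rem:vanish}
Suppose that $|\sigma|>1$ and that deleting some fixed block $D\in\sigma$ from $\pi$ never changes the product $u_\pi$. Then $\ka_\sigma(\uu)=0$. Indeed, given a grouping of the other blocks into $k$ parts, $D$ either joins one of them or stays alone, and $k(-1)^{k-1}(k-1)!+(-1)^kk!=0$. In particular, for the constant family $\one$, the cumulant $\ka_\sigma(\one)$ is $1$ if $|\sigma|=1$ and $0$ otherwise.
\end{remark}

\subsection{From LLT cumulants to Macdonald cumulants}

An \emph{$r$-colored tuple} is a pair $(\nnu,f)$, where $f\colon[1..\ell]\to[1..r]$ is a surjection. Let $\sigma_f$ be the set-partition of $[1..\ell]$ into the fibers of $f$. Every set-partition of $[1..\ell]$ is of this form for some $r$ and $f$. For $F\in\{\LLT,\LLTc,\LLTm\}$, the corresponding \emph{LLT cumulant} is
\[ \ka_F(\nnu,f):=\ka_{\sigma_f}(\uu(F)),\qquad\text{where } u(F)_B:=F(\nnu_B).\]
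Given partitions $\la^1,\dots,\la^r$ and $B\subseteq[1..r]$, let $\la^B$ be the coordinatewise sum of the $\la^i$ with $i\in B$. The \emph{Macdonald cumulant} $\ka(\la^1,\dots,\la^r)$ is $\ka_\sigma(\uu)$ for $u_B:=\tilde H_{\la^B}$ and $\sigma$ the set-partition of $[1..r]$ into singletons. If some $\la^i$ is empty, it equals $0$ or $1$ by Remark~\ref{rem:vanish}, so we assume that all the $\la^i$ are nonempty.

\begin{conjecture}[\cite{Dol17}]\label{conj:mac}
All Macdonald cumulants are Schur-positive.
\end{conjecture}

\begin{conjecture}[\cite{DK22}]\label{conj:llt}
All the cumulants $\ka_{\LLTc}(\nnu,f)$ are Schur-positive.
\end{conjecture}

The link between the two kinds of cumulants is~\cite[Theorem 2.9]{DK22}. Its original proof is already short, and we give the same argument for completeness.

\begin{theorem}\label{thm:dec}
Let $f$ be any coloring of the columns of $\la:=\la^{[1..r]}$ such that the columns of color $i$ form $\la^i$ for each $i$. Then
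\[ \ka(\la^1,\dots,\la^r)=\sum_{\nnu}t^{\maj(\nnu)}\,\ka_{\LLTm}(\nnu,f),\]
where $\nnu$ runs over the tuples of ribbons in the expansion \eqref{eq:HHL} of $\tilde H_\la$.
\end{theorem}

\begin{proof}
The columns of $\la$ with colors in $B$, read from left to right, form $\la^B$. The ribbons in \eqref{eq:HHL} are chosen independently, one per column, and $\maj$ is additive. So for every set-partition $\pi$ of $[1..r]$,
\[ \prod_{B\in\pi}\tilde H_{\la^B}=\sum_{\nnu}t^{\maj(\nnu)}\prod_{B\in\pi}\LLTm(\nnu_{f^{-1}(B)}).\]
Multiply by $(q-1)^{1-r}\mu(\pi)$ and sum over $\pi$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every $r$-colored tuple of skew shapes $(\nnu,f)$, both $\ka_{\LLT}(\nnu,f)$ and $\ka_{\LLTm}(\nnu,f)$ are $\Z_{\geq0}[q]$-linear combinations of the cumulants $\ka_{\LLTc}(\nnu,f')$, where $f'$ is obtained from $f$ by merging colors. Consequently, if Conjecture~\ref{conj:llt} holds, then the Schur coefficients of $\ka_{\LLT}(\nnu,f)$ and $\ka_{\LLTm}(\nnu,f)$ lie in $\Z_{\geq0}[q]$, and Conjecture~\ref{conj:mac} holds.
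\end{theorem}

\begin{proof}
Define loopless multigraphs $G$ and $H$ on $[1..\ell]$ by joining $i<j$ with $m(\nu_i,\nu_j)$ edges in $G$, and with $m(\nu_i,\nu_j)-a(\nu_i,\nu_j)$ edges in $H$. The latter number is nonnegative by Lemma~\ref{lem:pairs}. By the same lemma, applied to $\nnu_B$, each set $B$ contains $m(\nnu_B)$ edges of $G$ and $m(\nnu_B)-a(\nnu_B)$ edges of $H$. Writing $\uu:=\uu(\LLTc)$, we thus have $\uu(\LLT)=\uu^G$ and $\uu(\LLTm)=\uu^H$. Theorem~\ref{thm:twist} gives
\[ \ka_{\LLT}(\nnu,f)=\sum_{\tau\geq\sigma_f}C^G_{\sigma_f,\tau}\,\ka_\tau(\uu),\qquad
\ka_{\LLTm}(\nnu,f)=\sum_{\tau\geq\sigma_f}C^H_{\sigma_f,\tau}\,\ka_\tau(\uu),\]
with coefficients in $\Z_{\geq0}[q]$. Each $\ka_\tau(\uu)$ equals $\ka_{\LLTc}(\nnu,f')$ for a coloring $f'$ with $\sigma_{f'}=\tau$. This proves the statements about LLT cumulants, and the last statement follows from Theorem~\ref{thm:dec}.
\end{proof}

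\begin{example}
Take $\nnu=((2,2)/(1),(2),(1,1))$ and $f(i)=i$. Naming boxes by their shifted contents, the set $S$ that computes $m(\nnu)$ in Lemma~\ref{lem:pairs} is $\{(0,1),(0,2),(-1,1)\}$, and $a(\nnu)$ counts the first two of these pairs. So $G$ is a triangle and $H$ is the single edge $\{2,3\}$. Writing $\ka_\tau$ for the cospin cumulants, we get
\begin{align*}
\ka_{\LLT}(\nnu,f)&=\ka_{1|2|3}+\ka_{12|3}+\ka_{13|2}+\ka_{1|23}+(q+2)\ka_{123},\\
\ka_{\LLTm}(\nnu,f)&=\ka_{1|2|3}+\ka_{1|23}.
\end{align*}
\end{example}

\section{Cumulants of graph colorings}
\label{sec:graph}

An \emph{LLT graph}~\cite{DK22} is a finite directed graph $\Gamma$ on a vertex set $V$, each of whose edges is \emph{of type I}, \emph{of type II} or \emph{double}. Call $g\colon V\to\Z_{>0}$ \emph{admissible} if $g(v)>g(w)$ for all edges $(v,w)$ of type I, and $g(v)\geq g(w)$ for all edges $(v,w)$ of type II. Let $E_d$ be the set of double edges, and put
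\[ D(g):=\{(v,w)\in E_d\colon g(v)>g(w)\},\qquad
\LLT(\Gamma):=\sum_{g\text{ admissible}}q^{|D(g)|}\xx^g.\]
We recover $\LLT(\nnu)$ by taking the boxes as vertices, the column and row conditions as edges of types I and II, and the attacking pairs as double edges.

An \emph{$r$-coloring} of $\Gamma$ is a surjection $f\colon V\to[1..r]$ that is constant on every edge of type I or II. Its cumulant is $\ka_{\LLT}(\Gamma,f):=\ka_{\sigma_f}(\uu)$, where $u_B:=\LLT(\Gamma|_B)$. For $E\subseteq E_d$, let $\Gamma^E$ be the result of changing the edges of $E$ to type I and deleting the other double edges. It is \emph{$f$-connected} if it becomes connected when vertices of equal color are identified, that is, if $\sigma_f\vee E=\{V\}$.

\begin{theorem}\label{thm:graph}
For every $r$-colored LLT graph $(\Gamma,f)$,
\[ \ka_{\LLT}(\Gamma,f)=\sum_{g\text{ admissible}}C^{D(g)}_{\sigma_f,\{V\}}\,\xx^g
=\sum_{\substack{E\subseteq E_d\\ \Gamma^E\ f\text{-connected}}}(q-1)^{|E|-r+1}\LLT(\Gamma^E),\]
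where $D(g)$ is viewed as a multigraph on $V$. In particular, every monomial in $\ka_{\LLT}(\Gamma,f)$ has its coefficient in $\Z_{\geq0}[q]$.
\end{theorem}

\begin{proof}
Let $\pi\geq\sigma_f$. No edge of type I or II joins different blocks of $\pi$, so $g$ is admissible exactly when its restrictions to all the blocks are. Hence $u_\pi=\sum_g(\one^{D(g)})_\pi\,\xx^g$, and
\[ \ka_{\LLT}(\Gamma,f)=\sum_{g\text{ admissible}}\ka_{\sigma_f}(\one^{D(g)})\,\xx^g.\]
Theorem~\ref{thm:twist} and Remark~\ref{rem:vanish} now give the first equality. For the second, insert the definition of $C^{D(g)}_{\sigma_f,\{V\}}$ and exchange the sums. The admissible maps $g$ with $E\subseteq D(g)$ are exactly the admissible maps of $\Gamma^E$.
\end{proof}

Replacing $q$ by $q+1$ in the last expression gives~\cite[Theorem 3.8]{DK22}.

\section{Concluding remarks}
\label{sec:end}

\begin{remark}\label{rem:cospin}
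In~\cite{DK22}, the additivity of $m$ is derived from a subset $\mathrm{Inv}_{\mathrm{cospin}}(T)$ of the inversions, stated to have $\inv(T)-m(\nnu)$ elements. Its definition requires the first box of an inversion to lie in a row no higher than the second, and as printed it does not cover all skew shapes. For instance, $\nnu=((2,2)/(2,1),(1))$ has a single attacking pair, with boxes in rows $2$ and $1$. The subset is then always empty, although $\inv(T)-m(\nnu)$ can be $1$. Lemma~\ref{lem:pairs} shows that the additivity needed in~\cite{DK22} nevertheless holds for all skew shapes.
\end{remark}

\begin{remark}
We do not prove Conjecture~\ref{conj:llt}, but the two lemmas give its analogue for monomials. For $T\in\SSYT(\nnu)$, let $G_T$ be the multigraph on $[1..\ell]$ in which $i<j$ are joined by $\inv(T|_{(\nu_i,\nu_j)})-m(\nu_i,\nu_j)\geq0$ edges. By Lemma~\ref{lem:pairs}, we have $u(\LLTc)_\pi=\sum_T(\one^{G_T})_\pi\,\xx^T$ for every set-partition $\pi$. Theorem~\ref{thm:twist} and Remark~\ref{rem:vanish} then yield
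\[ \ka_{\LLTc}(\nnu,f)=\sum_{T\in\SSYT(\nnu)}C^{G_T}_{\sigma_f,\{[1..\ell]\}}\,\xx^T.\]
So the cospin cumulants are monomial-positive. By Theorems~\ref{thm:main} and~\ref{thm:dec}, this implies the same for the other two normalizations, and recovers the monomial positivity of Macdonald cumulants from~\cite{Dol19}.
\end{remark}

\end{document}
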